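# The exact feedback cost of beating the Plotkin bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Gupta, Guruswami and Zhang showed that $O_\varepsilon(\log k)$ bits of noiseless feedback, sent in $O_\varepsilon(1)$ rounds, let a binary code for $k$-bit messages correct a $1/3-\varepsilon$ fraction of adversarial errors. We determine the tradeoff between feedback and resilience. With $(g+o(1))\log_2k$ feedback bits, for an integer $g\ge1$, the error threshold is exactly $2g/(6g+1)$. Our codes have constant rate and run in near-linear time. We also determine the order of the number of rounds needed for resilience $1/3-\varepsilon$. It is $\Theta(1/\varepsilon)$ with sublinear feedback and $\Theta(\log(1/\varepsilon))$ with unrestricted feedback.

## 1. Introduction

We use the model of [GGZ]. Alice holds $x\in X=\{0,1\}^k$ and sends $n$ bits, some of which an adversary flips. Bob sends noiseless feedback messages whose times and lengths are fixed in advance. The number of these messages is the number of *rounds*. Both parties are deterministic.

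A received word determines the feedback. It therefore determines, for every $x$, the number of errors that occurred if Alice held $x$. We call this the *count* of $x$. A code is *$\rho$-resilient* if, for every received word, at most one message has count at most $\rho n$.

We write bits as signs $\pm1$. Logarithms are to base 2, and $\tilde O$ hides polylogarithmic factors.

### Previous results

The error threshold is $1/4$ without feedback and $1/3$ with full feedback [Ber]. The study of limited feedback began in [HKV]. To my knowledge, the best bounds for resilience $1/3-\varepsilon$ are those of Gupta, Guruswami and Zhang [GGZ]. The table lists what their protocol and proofs give, where $L_\varepsilon=\mathrm{poly}(1/\varepsilon)$ is their list size.

| Resource | Lower bound [GGZ] | Upper bound [GGZ] | This paper |
|---|---|---|---|
| Feedback bits divided by $\log k$, as $k\to\infty$ | $1$ | $\tilde O(\varepsilon^{-5}L_\varepsilon)$ | $\lceil \frac1{18\varepsilon}-\frac16\rceil$, except at its jumps |
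| Rounds, with $o(k)$ feedback bits | $\Omega(\log\frac1\varepsilon)$ | $O(\varepsilon^{-4}\log\frac1\varepsilon)$ | $\Theta(1/\varepsilon)$ |
| Rounds, with unrestricted feedback | $\Omega(\log\frac1\varepsilon)$ | $O(\varepsilon^{-4}\log\frac1\varepsilon)$ | $\Theta(\log\frac1\varepsilon)$ |

For unrestricted feedback, Braverman, Efremenko, Kol, Saxena and Zhang [BEKSZ] found the exact round–resilience tradeoff for erasures. For errors, they bounded the resilience of one round by $7/23$.

### New results

Put $\rho_0=1/4$ and
$$\rho_g=\frac{2g}{6g+1}=\frac13-\frac1{18g+3}\qquad(g\ge1).$$

**Theorem 1 (bits).** The following hold, with implied constants depending on $g$ and $\rho$.

(a) If $g\ge1$ and $\rho<\rho_g$, there are $\rho$-resilient codes with $g\log k+O(1)$ feedback bits, $O(1)$ rounds, length $O(k)$ and running time $\tilde O(k)$.

(b) If $g\ge0$ and $\rho>\rho_g$, every $\rho$-resilient code, of any length, uses at least $(g+1)(\log k-\log\log k)-O(1)$ feedback bits.

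Thus for $\rho_{g-1}<\rho<\rho_g$ the minimum feedback is $(g+o(1))\log k$. For example, correcting 30% of errors costs $(2+o(1))\log k$ bits.

**Theorem 2 (rounds).**

(a) There are $(1/3-\varepsilon)$-resilient codes with $O(1/\varepsilon)$ rounds and $O(\varepsilon^{-1}\log(k/\varepsilon))$ feedback bits, with absolute implied constants. Their length is $k\cdot\mathrm{poly}(1/\varepsilon)$ and their running time is $\tilde O_\varepsilon(k)$.

(b) If $\rho>\rho_g$, there is $c=c(g,\rho)$ such that every $\rho$-resilient code with at most $k-c$ feedback bits has at least $g+1$ rounds.

For large $k$, the code in (a) is therefore optimal in both bits and rounds, up to absolute constants. The next theorem shows that the restriction on feedback in (b) is needed.

**Theorem 3 (unrestricted feedback).** There are $(1/3-\varepsilon)$-resilient codes of length $O(k/\varepsilon)$ with $O(\log(1/\varepsilon))$ rounds, each carrying $O(k)$ feedback bits.

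The matching bound of $\Omega(\log(1/\varepsilon))$ rounds follows from [GGZ, §6.2], whose recursion shrinks the gap to $1/3$ by at most a constant factor per round.

### Ideas and credit

With $\log k+O(1)$ bits, Bob can name a hash function that separates his current candidates. Any instruction he gives for a candidate then applies to its whole hash class, and may help the unknown messages in that class. The main new step, Lemma 7, lets him separate the candidates without helping any class. This reduces the number of hashes to exactly the number that the lower bound forces.

From [GGZ] we take the combination of list decoding with short partition descriptions, and the combination of Ramsey's theorem with the Plotkin bound. We also use Berlekamp's majority attack [Ber], the three-candidate accounting of Spencer and Winkler [SW], and two standard methods from online learning: multiplicative weights and quadratic regularization (see [CL]).

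## 2. Lower bounds

We prove Theorems 1(b) and 2(b). We may assume that $\rho_g<\rho<1/3$ and that $k$, and hence $n\ge k$, is large. Let $B$ be the total number of feedback bits and let $e=\lfloor\rho n\rfloor$. Fix a small $\delta=\delta(g,\rho)>0$ and put $q=\lceil1/\delta\rceil+3$.

The feedback *of a window* $(t,t']$ is the feedback sent after Alice's $t$-th bit and before her $t'$-th bit. Disjoint windows have disjoint feedback.

**Lemma 4.** Suppose $(t,t']$ has $b$ feedback bits and $2^{k-B}\ge\ell^{q\ell}$, where $\ell=2^b+2$. Then there are a received prefix of length $t$ and three messages such that:

- at time $t$, one has count $0$ and the other two have counts at most $(1/2+\delta)t$;
- for every continuation, their transmissions in the window have pairwise distances at most $(1/2+\delta)(t'-t)$.

*Proof.* Some $2^{k-B}$ messages produce the same feedback before the window when there are no errors. Each has a prefix of length $t$, and a word in the window for each of the $2^b$ values of the window's feedback. This gives $2^b+1$ codes on these messages.

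Colour a pair by the first code in which its relative distance exceeds $1/2+\delta$. Colour it *close* if there is no such code. By the Ramsey bound [GGZ, Theorem 3.3], an $\ell$-colouring of the pairs of $\ell^{q\ell}$ points has a monochromatic $q$-set. Any $q$ binary words have average relative distance at most $q/(2q-2)<1/2+\delta$, so this set is coloured close. Take three of its members and deliver the prefix of the first. ∎

We use a simple *balancing* attack on two messages: always deliver the bit of the one with the larger count. A count can then pass from $e$ to $e+1$ only when both equal $e$. So both messages survive if their counts start at most $e$ and their final sum is at most $2e$.

Let
$$\tau=\lceil(4(1-3\rho)+9\delta)n\rceil,\qquad t^*=\lfloor e/(1/2+\delta)\rfloor.$$
Since $\rho>\rho_g$, we have $4g(1-3\rho)<2\rho$. So for small $\delta$ we have $g\tau\le t^*$, and the $g+1$ windows
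$$(0,\tau],\ \dots,\ ((g-1)\tau,g\tau],\ (t^*,n]$$
are disjoint. We show that the conclusion of Lemma 4 contradicts resilience in each of them.

**The last window.** Balance the message of count $0$ against one of the others. Both counts start at most $e$. Their sum grows only where their transmissions differ, so it ends at most $(1/2+\delta)n\le2e$. Both survive.

**An earlier window $(t,t+\tau]$.** From time $t$, deliver the majority of the three bits. A count rises only when its message disagrees with both others. So at time $t+\tau$, each count is at most $(1/2+\delta)(t+\tau)\le e$.

Within the window, the sum of the counts rises by half the sum of the three pairwise distances. At its end, the sum of the counts plus the remaining time is therefore at most
$$(1+2\delta)t+\left(\tfrac34+\tfrac32\delta\right)\tau+n-t-\tau\le n-\tfrac\tau4+2\delta n\le3e.$$
Continue delivering majorities, which never increases this quantity. If no count reaches $e+1$, all three messages survive. Otherwise, when one first does, the other two counts plus the remaining time sum to less than $2e$. Balancing makes both survive.

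Hence each of the $g+1$ windows satisfies
$$q(2^b+2)\log(2^b+2)>k-B.$$
If $B\le k/2$, this gives $b\ge\log k-\log\log k-O(1)$ in each window. Theorem 1(b) follows, since it is trivial for $B>k/2$. If $k-B$ exceeds a suitable constant, it gives $b\ge1$ in each window, proving Theorem 2(b). ∎

## 3. Tools

For words of length $M$, write $\langle y,z\rangle=\frac1M\sum_jy_jz_j$ and $\bar y=\frac1M\sum_jy_j$.

### Codes and hashes

We use the following standard fact. For every $d$ and $\kappa>0$ there is a linear code $\Gamma:\mathbb F_2^d\to\{\pm1\}^M$, with $M\le d\cdot\mathrm{poly}(1/\kappa)$, such that $|\overline{\Gamma(a)}|\le\kappa$ for all $a\ne0$. In time $\tilde O_\kappa(d)$ one can encode, and one can list all $a$ with $|\langle y,\Gamma(a)\rangle|\ge\kappa$.

To obtain it, follow [GGZ, Theorem 3.2]. Concatenate a Reed–Solomon code of rate $\mathrm{poly}(\kappa)$ with an inner linear code of bias $\kappa^2/8$. Correlation $\kappa$ forces correlation $\kappa/2$ in a $\kappa/2$ fraction of the blocks. Each block has at most $8/\kappa^2$ inner codewords with that correlation, and near-linear-time list recovery [Ale] completes the decoding. An inner code from [NN], decoded exhaustively, gives polynomial time. Using the resulting code as the inner code gives near-linear time.

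**Lemma 5.**

(a) For $0<\delta\le1/10$ there are $M\le k\cdot\mathrm{poly}(1/\delta)$ and words $C_\mu(x)\in\{\pm1\}^M$, for $x\in X$ and $\mu\in[-1,1]$, with these properties.

1. For up to three distinct messages $x_i$, any $\mu_i$, and uniform $j$, the tuple $(C_{\mu_i}(x_i)_j)_i$ is within total variation distance $\delta$ of independent signs with means $\mu_i$.
2. Every word $y$ has a list $\Lambda(y)\subseteq X$ of size at most $L=\mathrm{poly}(1/\delta)$ such that $|\langle y,C_\mu(x)\rangle-\mu\bar y|\le\delta$ for all $x\notin\Lambda(y)$ and all $\mu$.
3. $C_\mu$ depends only on an $O(\log(1/\delta))$-bit rounding of $\mu$, and $C_{\pm1}(x)$ is the constant word $\pm1$. Words and lists are computable in time $\tilde O_\delta(k)$.

(b) For every $m$ there is a family of $k\cdot\mathrm{poly}(m)$ hash functions on $X$, each with $O(m^2)$ values, such that any $m$ messages are separated by one of them. That function can be found and evaluated in time $\tilde O_m(k)$.

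*Proof.* We use the composition method of [NN]. Let $Q=2^q$, $\kappa=Q^{-3}$ and $d=q(k+1)$. Define $Z_j(x)\in\mathbb F_2^q$ by
$$(-1)^{a\cdot Z_j(x)}=\Gamma(a\otimes(x,1))_j\qquad(a\in\mathbb F_2^q).$$
For three distinct messages, the vectors $(x_i,1)$ are linearly independent. So every nontrivial character of $(Z_j(x_i))_i$ has bias at most $\kappa$. By Parseval, this tuple is within distance $Q^{3/2}\kappa=Q^{-3/2}$ of uniform.

For (b), take the least $Q\ge2m^2$. A pair collides under $Z_j$ for at most a $2/Q$ fraction of the indices $j$, and a union bound applies.

For (a), take the least $Q\ge3/\delta$. Fix $\phi_\mu:\mathbb F_2^q\to\{\pm1\}$ whose mean is a nearest multiple of $2/Q$ to $\mu$, and put $C_\mu(x)_j=\phi_\mu(Z_j(x))$. Property 1 holds because $Q^{-3/2}+3/(2Q)\le\delta$.

Let $\Lambda(y)$ consist of the $x$ with $|\langle y,\Gamma(a\otimes(x,1))\rangle|\ge2\sqrt\kappa$ for some $a\ne0$. If it has $l$ members, Cauchy–Schwarz gives $2l\sqrt\kappa\le\sqrt{l+l^2\kappa}$, so $l\le Q^3$. The Fourier coefficients of $\phi_\mu$ have absolute sum at most $\sqrt Q$. Hence for $x\notin\Lambda(y)$ the difference in property 2 is at most $1/Q+2\sqrt{Q\kappa}\le\delta$. Property 3 follows from the construction. ∎

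### Rounds and gains

In Sections 4 and 5 the parties share a partition of $X$ into *classes*. In a round, Bob announces a mean $\mu_c$ for each class $c$. Alice sends $C_{\mu_c}(x)$, where $c$ is her class, and Bob receives $y$. Feedback messages are padded to fixed lengths.

Define the *gains* of a class $c$ and of a message $x\in c$ by
$$u_c=\mu_c\bar y,\qquad v(x)=\begin{cases}\langle y,C_{\mu_c}(x)\rangle&x\in\Lambda(y),\\ u_c&\text{otherwise.}\end{cases}$$
Then $|v(x)|\le1$, and $v(x)$ is within $\delta$ of $1-2(\text{errors for }x\text{ in this round})/M$. A message is *listed* once it has appeared in some $\Lambda(y)$. We also allow *dummy* members of classes, which are never listed.

Let $\sigma_x$ be independent signs with the announced means. For every set $S$ of at most three messages and every real $a$,
$$\sum_{x\in S}v(x)+a\bar y\le\mathbb E\Big|\sum_{x\in S}\sigma_x+a\Big|+6\delta.\tag{1}$$
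Indeed, the left side is the correlation of $y$ with a real vector, so it is at most that vector's average absolute value. Apply property 1 to the members of $S\cap\Lambda(y)$. Then use Jensen's inequality to replace the constant means of the other members by random signs.

The expected absolute sum of $0,1,2,3$ uniform signs is $0,1,1,3/2$ respectively. By symmetry, this is unchanged if one sign has an arbitrary mean. So (1) gives:

**(2)** *Take $N\le3$ terms. Suppose all but at most one are gains of distinct messages with mean $0$, and the remaining term is $\pm\bar y$ or the gain of any other message. Then their sum is at most $\max(1,N/2)+6\delta$.*

We pass from sets to weights by *rounding*. Given weights in $[0,1]$, lay them out as consecutive half-open intervals. Select the items whose intervals meet $U+\mathbb Z$, where $U$ is uniform in $[0,1)$. Each item is selected with probability equal to its weight. A consecutive block of total weight $F$ contributes $\lfloor F\rfloor$ or $\lceil F\rceil$ items. In particular, if the total weight is $F$ and $N$ items are selected, then $\mathbb E\max(1,N/2)=\max(1,F/2)$.

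### Multiplicative weights

Suppose $N$ experts receive payoffs in $[-5,5]$. Fix $0<\eta\le1/10$. Give each expert the weight $\prod(1+\eta\cdot\text{payoff})$ over past rounds, and let $\pi$ be the normalized weights. After $t$ rounds, every expert satisfies
$$\text{total payoff}\le\sum_{\text{rounds}}\mathbb E_\pi[\text{payoff}]+25\eta t+\frac{\ln N}{\eta}.\tag{3}$$
This follows by comparing its weight with the total weight, using $z-z^2\le\ln(1+z)\le z$ for $|z|\le1/2$.

### Finishing

Both protocols run for $R$ steps of equal length. They keep *scores* $s_t(x)$ that start at $0$, change by at most $1$ per step, and satisfy
$$s_t(x)\ge t-\frac{2\,(\text{count of }x\text{ after step }t)}{\text{step length}}-\delta t.$$
Put $\Theta=(1-2\rho-\delta)R$. Call $x$ *alive* at time $t$ if $s_t(x)+R-t\ge\Theta$. Dead messages stay dead. If there are at most $\rho n$ errors, Alice's message stays alive.

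Suppose only two messages are alive, they lie in different classes, and their scores sum to less than $2\Theta$. Bob can then *finish* by giving their classes means $+1$ and $-1$ in all remaining rounds. The sum of their scores stays constant, so at most one is alive at time $R$.

**Lemma 6.** Suppose $R+A+2<3\Theta$. If three messages are alive at time $t-1$ and have total score at most $t+A$ at time $t$, then any two of them have total score less than $2\Theta$ at time $t$.

*Proof.* The third has score at least $\Theta-R+t-2$. So the two have total score at most $R+A+2-\Theta<2\Theta$. ∎

## 4. The optimal number of bits

### One round

**Lemma 7.** Let $F_c,G_c\ge0$ be given for each class, with $\sum_cF_c\le3$ and $F_1\ge F_2\ge\cdots$. Bob can choose means, depending only on these numbers, with the following property. For every $y$, and all weights $w_x\in[0,1]$ with $\sum_{x\in c}w_x=F_c$,
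$$\sum_xw_xv(x)+\sum_cG_cu_c\le\max\Big(1,\frac{F_1+F_2}2\Big)+6\delta.$$

The right side does not depend on the $G_c$. This is what prevents whole classes from gaining.

*Proof.* Add an empty class if there is only one. Set $\mu_1=0$, so $u_1=0$. Let $*$ be a class other than $1$ that maximizes $a_c=F_c+G_c$. Give the remaining classes means $\pm1$ greedily, each opposing the running sum, so that
$$D=\sum_{c\ne1,*}\mu_ca_c\quad\text{satisfies}\quad|D|\le a_*.$$
These classes contribute exactly $D\bar y$. Put $\lambda=\max(F_*-1,0)$.

*Case 1: $|D|>G_*+\lambda$.* Set $\mu_*=-\operatorname{sign}D$. The classes other than $1$ together contribute $\pm a\bar y$, where
$$0\le a=a_*-|D|\le\min(F_*,1).$$
Round the weights of class $1$ together with one extra term $\pm\bar y$ of weight $a$. The total weight is at most $F_1+F_2$, so (2) gives the bound.

*Case 2: $|D|\le G_*+\lambda$.* Choose $\mu=\mu_*\in[-1,1]$ with $(G_*+\lambda)\mu=-D$. The quantity to be bounded becomes
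$$\sum_{x\in\text{class }1}w_xv(x)+\sum_{x\in\text{class }*}w_xv(x)-\lambda\mu\bar y.$$
Round these weights, laying out each class as a block. If $\lambda=0$, at most one member of class $*$ is selected, and (2) gives the bound.

If $\lambda>0$, then $F_1\ge F_*>1$ and $F_1+F_*\le3$. The numbers selected from the two classes are $(1,1)$, $(2,1)$ or $(1,2)$. The first two outcomes are covered by (2). The last has probability exactly $\lambda$, so we attach the term $-\mu\bar y$ to it.

Let $\sigma$ be a uniform sign, let $\sigma',\sigma''$ have mean $\mu$, and put $p=(1+\mu)/2$. Then
$$\begin{aligned}\mathbb E|\sigma+\sigma'+\sigma''-\mu|&=\mathbb E\max(1,|\sigma'+\sigma''-\mu|)\\&=1+p^2(1-\mu)+(1-p)^2(1+\mu)\\&=1+2p(1-p)\le\tfrac32.\end{aligned}$$
By (1), this outcome also has value at most $\max(1,N/2)+6\delta$, with $N=3$. Averaging over the outcomes proves the lemma. ∎

### One epoch

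An *epoch* consists of at most $T$ rounds with a fixed partition into at most $H$ classes. For a set $S$ of at most three messages, let $h(S)=3/2$ if $|S|=3$ and two members share a class. Otherwise let $h(S)=1$.

**Lemma 8.** Let $N=H+(H(TL+3)+1)^3$, and suppose $T\ge\delta^{-2}\ln N$. Bob can ensure that, for every $t\le T$, in the first $t$ rounds of the epoch:

- every class gains at most $32\delta T$ in total;
- every set $S$ of at most three messages gains at most $h(S)t+32\delta T$ in total.

*Proof.* Give each class $TL+3$ *slots*, initially holding dummies. When a message first appears in some $\Lambda(y)$ during the epoch, it replaces a dummy of its class, starting with that round. Its earlier gains in the epoch equal those of the dummy. At least three dummies always remain in each class, and they represent the messages that have not appeared. So it suffices to treat sets of slots.

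Run multiplicative weights with $\eta=\delta$ on the following experts, of which there are at most $N$:

- each class $c$, with payoff $u_c$;
- each set $S$ of at most three slots, with payoff $\sum_{x\in S}v(x)-h(S)$.

In a given round, let $\beta>0$ be the $\pi$-probability of the set experts, and draw $S$ from $\pi$ conditioned on them. Put $w_x=\Pr[x\in S]$ for each slot, and put $G_c=\pi(c)/\beta$. Bob knows the class totals $F_c$ before the round, and he applies Lemma 7. That lemma holds whichever messages turn out to occupy the slots.

Any two classes contain at most $2h(S)$ members of $S$, and $h(S)\ge1$. Hence $\max(1,(F_1+F_2)/2)\le\mathbb E\,h(S)$. The expected payoff under $\pi$ is therefore at most $6\delta$. By (3), every expert's total payoff is at most $(6+25+1)\delta T$. ∎

### Proof of Theorem 1(a)

Fix a rational $\delta$ with $0<\delta\le\min(1/10,(\rho_g-\rho)/65)$. Let $T$ be a large multiple of $4$, and put
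$$R=\frac{(6g+1)T}4,\qquad\theta=R-gT=(1-2\rho_g)R,\qquad\Delta=64\delta R.$$
Then
$$3\theta=R+T/2,\qquad2\theta=gT+T/2,\qquad\Theta\ge\theta+2\Delta,\qquad\Delta\ge1.$$

The protocol has $R$ rounds, split into epochs of $T$ rounds, the last possibly shorter. The first epoch has a single class. After rounds $T,2T,\dots,gT$, Bob names a hash function separating all messages listed so far. The classes are always the fibres of the latest hash. Bob follows Lemma 8 in each epoch until he finishes.

At most $RL$ messages are ever listed, so we may take $H=O((RL)^2)$. Then $N=\mathrm{poly}(gT/\delta)$, and a large constant $T$ satisfies the hypothesis of Lemma 8.

Let $s_t(x)$ be the total gain of $x$ in the first $t$ rounds. There are at most $2R/T$ epochs, so the error terms of Lemma 8 sum to at most $\Delta$. Until Bob starts finishing, the following hold.

1. A message unlisted at time $t$ has score at most $\Delta$, because in each epoch it gains what its class gains.
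2. Any two messages have total score at most $t+\Delta$.
3. For $t\ge gT$, any three messages listed by time $gT$ have total score at most $t+T/2+2\Delta$.

To prove item 3, take the last epoch in which two of the three share a class. The first epoch qualifies, and no epoch after the $g$-th does. At the start $t_0$ of this epoch, one of the three was unlisted, since otherwise the hash would separate them. Their total score at $t_0$ is thus at most $t_0$ plus twice the earlier error terms, as in items 1 and 2. It then grows at rate $3/2$ for one epoch and at rate $1$ afterwards, up to the remaining error terms. This proves item 3.

At time $gT$, item 1 shows that all unlisted messages are dead, since $\Delta+\theta<\Theta$. From then on, Bob knows all living messages, and they lie in distinct classes.

If at most two are alive at time $gT$, Bob can finish, because item 2 bounds the total score of a pair by $gT+\Delta<2\Theta$. Otherwise, item 3 lets us apply Lemma 6 with $A=T/2+2\Delta$, since
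$$R+A+2=3\theta+2\Delta+2<3\Theta.$$
So Bob can finish as soon as at most two messages are alive. If this has not happened before time $R$, Lemma 6 at $t=R$ shows that at most one is alive at the end. Bob outputs the surviving message.

Each of the $g$ hashes costs $\log k+O(1)$ bits. All the means together cost $O(RH\log(1/\delta))=O(1)$ bits. The length is $RM=O(k)$. The parties perform constantly many encodings, list decodings, hash computations and operations on $O(\log k)$-bit rationals, so the time is $\tilde O(k)$. ∎

## 5. The optimal number of rounds

We prove Theorem 2(a). The protocol has $R=O(1/\varepsilon)$ *stages* of $T$ rounds, where $T$ is now an absolute constant. Set
$$J=10^4,\qquad\gamma=10^{-4},\qquad K=2/\gamma^2,\qquad\delta=1/R\le10^{-6}.$$
Write $\bar v(x)$ and $\bar u_c$ for gains averaged over a stage. Time $t$ counts stages, and $\|\cdot\|$ is the unnormalized Euclidean norm.

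### The potential

Define a base score by $z_0=0$ and $z_{t+1}=z_t+\max_c\bar u_c$. A message still unlisted at time $t+1$ has score $z_{t+1}$. Every other message has $s_{t+1}(x)=s_t(x)+\bar v(x)$. These scores meet the requirements in Section 3. We include three dummy messages, so at least three messages are always unlisted.

Add a set $V$ of three *virtual* items, each with score $z_t+2K+3$. Their stage gain is $\bar v=\max_c\bar u_c$. Let $W$ be the set of weight vectors on messages and virtual items with entries in $[0,1]$ and sum $3$. Define
$$\Phi_t=\max_{w\in W}\big(w\cdot s_t-K\|w\|^2\big).$$
Let $w$ and $w'$ be the maximizers at times $t$ and $t+1$.

Both vanish on messages unlisted at time $t$. Indeed, at both times such a message scores more than $2K$ below the virtual items. If it had positive weight, some virtual item would have weight below $1$. Moving a little weight to that item would increase the objective. In particular, Bob can compute $w$ from his list: its remaining entries are $(s_t(x)-\nu)/(2K)$ clipped to $[0,1]$, for a suitable $\nu$.

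By strong concavity, the time-$t$ objective at $w'$ is at most $\Phi_t-K\|w'-w\|^2$. Thus
$$\Phi_{t+1}-\Phi_t\le w'\cdot\bar v-K\|w'-w\|^2.\tag{4}$$

**Lemma 9.** For a suitable absolute constant $T$, Bob can play a stage so that $w'\cdot\bar v\le1+6\delta$ whenever $\|w'-w\|\le\gamma$.

*Proof.* Let $x_1,\dots,x_J$ be the listed messages of largest weight, with weights $w_1\ge w_2\ge\cdots$. If fewer than $J$ are listed, use all of them and regard the missing weights as $0$.

Bob sends a hash separating all listed messages, together with the hash values of the $x_i$. Class $i$ is the fibre containing $x_i$. Class $0$ is everything else, and contains all the other listed messages. Let $\beta$ be the weight of $V$, and let $P$ be the weight of class $0$. Primes denote the same quantities for $w'$.

*Case 1: $\beta\ge1.1$.* Use mean $0$ everywhere. Virtual items gain nothing, and $w'$ puts total weight at most $2$ on messages. Rounding and (2) give the bound.

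*Case 2: $w_3\ge0.9$.* Use means $+1$ and $-1$ on classes $1$ and $2$, and $0$ elsewhere. The items $x_1,x_2$ and $V$ contribute at most the stage average of $a|\bar y|$, where
$$a=|w_1'-w_2'|+\beta'\le0.4+5\gamma\le1.$$
The other messages of positive weight have mean $0$. Their total weight plus $a$ equals $3-2\min(w_1',w_2')\le2$. Rounding and (2) again give the bound.

*Case 3: $\beta<1.1$ and $w_3<0.9$.* Run multiplicative weights on the classes, with payoffs $u_c$. In a round with distribution $\pi$, put
$$w_0=0,\qquad a_0=P+\beta\pi_0,\qquad a_i=w_i+\beta\pi_i\quad(i\ge1).$$
The $a_c$ sum to $3$. We choose means so that
$$\sum_{i\ge1}w_iv(x_i)+\sum_{c\ge0}(a_c-w_c)u_c\le0.9+6\delta.\tag{5}$$

First suppose that all classes except $i$ have means $\pm1$, and that $D=\sum_{c\ne i}\mu_ca_c$ satisfies $|D|\le a_i$. Then we can make the left side of (5) at most $w_i$. Solve $(a_i-w_i)\mu_i=-D$ if $|D|\le a_i-w_i$, and otherwise take $\mu_i=-\operatorname{sign}D$. Call this *cancelling with $i$*.

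There are three possibilities.

- **Some set of classes has total $a$-weight in $[1.05,1.95]$.** Give it mean $+1$ and its complement mean $-1$. The left side of (5) is at most $0.9$.

- **Some $a_i>1.95$.** Give all other classes mean $-1$. If $w_i\le0.9$, cancel with $i$. Otherwise $a_i-w_i\in(0.95,1.1)$ and $3-a_i\in(0.9,1.05)$, and we set $\mu_i=1/2$. The left side is then $w_iv(x_i)-d\bar y$, where
$$d=3-a_i-(a_i-w_i)/2\in(0.35,0.575).$$
By (1), it is at most $\mathbb E|w_i\sigma-d|+6\delta=w_i-d/2+6\delta\le0.825+6\delta$.

- **Neither holds.** Then all $a_c<1.05$, and at least three exceed $0.9$. Otherwise, order the classes with the heaviest first and the second heaviest last. The partial sums would pass from below $1.05$ to above $1.95$ in steps of at most $0.9$, giving the first possibility. Among three classes with $a_c>0.9$, some class $i$ has $w_i<0.9$. Give the other two opposite signs, and give the rest arbitrary signs. Then $|D|\le0.15+0.3<a_i$, and we cancel with $i$.

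This proves (5). Choose absolute constants $\eta,T$ with $25\eta+\ln(J+1)/(\eta T)\le0.009$. Averaging (5) and applying (3) gives
$$\sum_{i\ge1}w_i\bar v(x_i)+P\bar u_0+\beta\max_c\bar u_c\le0.91+6\delta.$$
Replacing $w_i,P,\beta$ by their primed values adds at most $2\sqrt{J+3}\,\gamma$. Here we use Cauchy–Schwarz and the fact that both weight vectors sum to $3$.

It remains to bound $\sum_{x\in\text{class }0}w'_x(v(x)-u_0)$ in each round. Only members of $\Lambda(y)$ contribute. By property 1 of Lemma 5, the words $C_{\mu_0}(x)-\mu_0$ have inner products at most $8\delta$ with each other and at most $1+8\delta$ with themselves. By Cauchy–Schwarz, the sum is at most
$$\Big(\sum_{x\in\text{class }0}(w'_x)^2+72\delta\Big)^{1/2}\le\frac3{\sqrt J}+\gamma+9\sqrt\delta.$$
The last step uses $w_x\le3/J$ on class $0$. Altogether,
$$w'\cdot\bar v\le0.91+6\delta+2\sqrt{J+3}\,\gamma+\frac3{\sqrt J}+\gamma+9\sqrt\delta<1.\qquad∎$$

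### Proof of Theorem 2(a)

If $\|w'-w\|>\gamma$, the right side of (4) is at most $3-K\gamma^2=1$. Otherwise Lemma 9 applies. Hence
$$\Phi_t\le\Phi_0+t(1+6\delta)\le t+6K+15.$$
Taking $w$ to be the indicator of three messages shows that their total score is at most $t+A$, where $A=9K+15$ is an absolute constant.

For $\rho=1/3-\varepsilon$ we have $3\Theta=R+6\varepsilon R-3$. So Lemma 6 applies once $R>(A+5)/(6\varepsilon)$.

When at most two messages are alive, they are listed, because at least three unlisted messages share the base score. At the first such time, Bob separates them by a hash and finishes. If there is no such time before $R$, Lemma 6 leaves at most one message alive at the end.

There are $RT=O(1/\varepsilon)$ rounds and $\mathrm{poly}(1/\varepsilon)$ listed messages. A stage needs one hash name, $O(1)$ hash values and $O(1)$ means, for a total of $\log k+O(\log(1/\varepsilon))$ bits. The length and time bounds follow from Lemma 5. ∎

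## 6. Unrestricted feedback

We prove Theorem 3. Bob can now name individual messages. We make no claim about running time here.

### Three block codes

By Hoeffding's inequality and a union bound, there is a code of length $O(k)$ over $\mathbb Z_6$ in which any six distinct messages have joint symbol frequencies within total variation distance $10^{-4}$ of uniform. Concatenate its six additive shifts, so that every word contains all symbols equally often. Repeat the result three times, and call the length $M=O(k)$.

Reduction modulo 2 gives *uniform* binary words. Sending $+1$ exactly at multiples of 3 gives *biased* words. We use three codes.

- **Uniform:** every message sends its uniform word.
- **Star:** one named message sends all $+1$, and the others send biased words.
- **Split:** four named messages use their three 2–2 splits as sign patterns, one in each third of the block. The others send uniform words.

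Whatever bit is received, the total count of a set rises by at least the size of its minority in that position. This gives the following lower bounds on the rise of its *average* count per bit.

| Code | Set | Rate |
|---|---|---|
| Uniform | any six messages | $11/32$ |
| Star | the named message and one other | $1/3$ |
| Star | the named message and four others | $136/405$ |
| Star | the named message and five others | $29/81$ |
| Split | two named messages | $1/3$ |
| Split | five or six messages, at least three named | $7/20$ |

The pair rates hold exactly, since those pairs have relative distance $2/3$. The other rates hold up to $10^{-4}$, and are computed as follows.

- For Uniform, six uniform signs have expected absolute sum $15/8$.
- For Star, the expected minorities are $(16+64+48+8)/81$ and $(32+160+240+80+10)/243$.
- For Split, the expected absolute sum is $1$ with four named messages and $3/2$ with three.

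Put $\alpha_2=1/3$, $\alpha_5=0.335$ and $\alpha_6=0.34$. Every $m$-set in the table has rate at least $\alpha_m$.

### The protocol

Let $\lambda=10^{-4}$ and $t_0=M/\lambda$. Let $t$ be $t_0$ plus the number of bits sent, and put
$$p(x)=\frac{t_0/2+\text{count of }x}{t}.$$
We maintain the following invariant, which holds initially.

> For $m\in\{2,5,6\}$, the average of $p$ over any $m$ messages is at least $\alpha_m$.

In the next round Alice repeats one of the three codes $\lfloor\lambda t/M\rfloor$ times. Call an $m$-set *critical* if its average is below $\alpha_m+\lambda$. Other sets cannot violate the invariant in this round. So it suffices to choose a code whose rows in the table cover all critical sets.

Order the messages so that $p_1\le p_2\le\cdots$. The invariant gives $p_1+p_2\ge2/3$, $p_5\ge\alpha_5$ and $p_6\ge\alpha_6$. Also, if $S$ is critical, $x\in S$ and $x'\notin S$, then
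$$p(x)-p(x')<6\lambda,\tag{6}$$
since otherwise swapping them would violate the invariant.

1. If $p_3-p_1\ge6\lambda$, then by (6) every critical set contains message 1. Use Star, naming that message.
2. Otherwise, if $p_1\ge\alpha_5+\lambda$, only 6-sets can be critical. Use Uniform.
3. Otherwise $p_1>1/3-3\lambda$ and $p_3<\alpha_5+7\lambda$. Then $p_1+p_5>2/3+2\lambda$, so critical pairs lie among the first four messages. Also $p_6-p_3>6\lambda$, so by (6) critical 5-sets and 6-sets contain the first three. Use Split, naming the first four.

Each round needs at most $4k+2$ feedback bits and multiplies $t$ by a factor between $1+\lambda/2$ and $1+\lambda$. Stop when first $t\ge t_0/\varepsilon$. This takes $O(\log(1/\varepsilon))$ rounds, and the length is $n=t-t_0=O(k/\varepsilon)$. Any two counts then sum to at least
$$\tfrac23t-t_0=\tfrac23n-\tfrac13t_0>2\left(\tfrac13-\varepsilon\right)n.$$
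So the code is $(1/3-\varepsilon)$-resilient. ∎

## 7. Remaining questions

Theorem 1 does not decide the cost at the jump points $\rho=\rho_g$, and elsewhere it leaves an additive gap of $O(\log\log k)$ bits. The absolute constants in Theorems 2(a) and 3 are large and have not been optimized.
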